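\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
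\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The explosion problem for polynomial drifts]{The explosion problem for strong Feller semigroups with polynomial drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the minimal semigroup of $\Delta+b\cdot\nabla$ on $\R^d$, with a polynomial drift $b$, is conservative. For $b=-\nabla V$ we give an explicit answer in every dimension: the semigroup is conservative if and only if $V\geq -C(1+|x|^2)$ for some $C$. This test extends to semialgebraic potentials and uniformly elliptic diffusion matrices.

For general polynomial drifts we prove that no test exists. In every sufficiently large dimension, conservativeness is $\Pi^0_2$-complete, and no algorithm separates the explosive drifts from those with an invariant probability measure.

As an application, we find a drift with integer coefficients whose minimal semigroup is not computable and is approached by the Dirichlet semigroups on balls at no computable rate.
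\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Conservativeness of semigroups}

An elliptic operator on $\R^d$ with unbounded coefficients has a distinguished semigroup $T$, the increasing limit of its Dirichlet semigroups on balls. This \emph{minimal semigroup} was studied by Metafune, Pallara and Wacker \cite{mpw}. Budde, Dobrick, Gl\"uck and Kunze \cite{bdgk} constructed it, and proved its strong Feller property, for continuous diffusion coefficients and locally bounded drifts.

The first question about this limit is whether it is \emph{conservative}, that is, whether $T(t)\one=\one$. This decides whether bounded solutions of the elliptic equation are unique and whether the associated diffusion avoids explosion. It is also necessary for the existence of an invariant probability measure; see \cite{mpw, lorenzi}. For $d=1$, Feller's test \cite{feller} gives the answer in terms of the coefficients. For $d\geq2$, the standard tools are Lyapunov functions and radial comparison, going back to Khasminskii \cite{khas}, and the volume test of Grigor'yan \cite{grig}. The explicit conditions they yield leave a wide gap, even for the Laplacian with a polynomial drift.

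\subsection*{Theoretical contributions}

In this article we ask whether Feller's test has a counterpart for polynomial drifts in higher dimensions. The answer is yes for gradient drifts and no in general.

Our first main result, Theorem~\ref{t.test}, shows that the minimal semigroup of $\Delta-\nabla V\cdot\nabla$, for a polynomial $V$, is conservative if and only if
\[
	V(x)\geq -C(1+|x|^2)\qquad\text{for some $C$ and all $x\in\R^d$.}
\]
There is no convexity, homogeneity or non-degeneracy assumption. The potential may be any locally Lipschitz semialgebraic function, the Laplacian may be replaced by a uniformly elliptic operator, and a measurable drift of linear growth may be added. For polynomial $V$, the same condition characterizes global existence for the gradient flow. Thus additive noise neither causes nor prevents explosion in a polynomial gradient system. The new part of the theorem is the necessity of the condition, which we derive from a Hardy inequality obtained by resolution of singularities.

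Our second main result, Theorem~\ref{t.undec}, concerns arbitrary polynomial drifts. We construct a family of drifts of fixed dimension and bounded degree, indexed by Turing machines. If the machine halts on every input, the semigroup is conservative and has an invariant probability measure. Otherwise the diffusion explodes. It follows that conservativeness is $\Pi_2^0$-complete, and that every effective list of sufficient conditions for it, or for its failure, is incomplete.

\subsection*{An application}

The monotone convergence theorem of \cite{bdgk} shows that the Dirichlet semigroups converge locally uniformly to $T$, but gives no rate. In Theorem~\ref{t.rate} we prove that there is in general no computable rate, even for a single operator $\Delta+b\cdot\nabla$ with $b\in\Z[x]^d$. For this operator the values of $T(t)\one$ at integer points encode the halting problem.

\subsection*{Related literature}

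The sufficiency part of Theorem~\ref{t.test} is a variant of the volume test \cite{grig, davies}; see \cite{lst} for non-symmetric versions. On general manifolds that test has no converse \cite{bb}, and conservativeness is not even stable under quasi-isometries \cite{lyons}. Outside the gradient class, noise can both cause and prevent explosion \cite{scheutzow}, and the latter happens for polynomial drifts \cite{hm}. Our weighted energy estimates follow Agmon \cite{agmon}. The use of finitely many exceptional growth exponents is modelled on the characteristic exponents of Kurdyka, Mostowski and Parusi\'nski \cite{kmp}; see \cite{grandjean} for gradient trajectories at infinity.

Several undecidability results are known for deterministic equations. They concern blow-up from a given initial value \cite{gbc, huynh} and, very recently, Lyapunov stability \cite{korda} and global asymptotic stability \cite{sll} of polynomial vector fields. Gamarnik \cite{gamarnik} proved that stability of random walks in an orthant is undecidable, and Pour-El and Richards \cite{pr} found non-computable solutions of the wave equation. In our setting every coordinate carries noise, so the diffusion visits every open set. Explosion must therefore be excluded from all states, including those that encode no computation. The idea of turning a Diophantine equation into a real inequality by penalizing non-integers is due to Richardson \cite{richardson}.

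\subsection*{Organization of the article}

Section~\ref{s.prelim} collects facts about minimal semigroups. Section~\ref{s.hardy} contains the Hardy inequality, and Section~\ref{s.test} the test for gradient drifts. Undecidability is proved in Section~\ref{s.undec}, which is independent of the two sections before it. The counterexamples in Section~\ref{s.counter} show that the assumptions of the test are needed. Section~\ref{s.rate} contains the application to monotone convergence.

\section{Preliminaries on minimal semigroups}\label{s.prelim}

Consider an operator
\begin{equation}\label{eq.op}
	\cA=\sum_{i,j=1}^d a_{ij}\partial_i\partial_j+\sum_{j=1}^d b_j\partial_j
\end{equation}
on $\R^d$, where $(a_{ij})$ is continuous, symmetric and positive definite, and $b$ is measurable and locally bounded. For $R\in\N$ let $T_R$ be its Dirichlet semigroup on the ball $B(0,R)$, extended by zero. By \cite[Thm.~6.3]{bdgk} and its proof, $T_R$ increases to a sub Markovian semigroup $T$ with the strong Feller property. For bounded measurable $f$, the resolvent of $T$ yields a solution of $\lambda u-\cA u=f$ that lies in $W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$.

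Let $(X_t,\bP_x)$ be the diffusion that solves the martingale problem for $\cA$ up to explosion \cite[Chs.~7 and 10]{sv}. We write $\tau_U$ for its exit time from an open set $U$, and put $\tau_R=\tau_{B(0,R)}$ and $\zeta=\lim_R\tau_R$. Exit times from bounded sets are almost surely finite. It\^o's formula holds for functions in $W^{2,d}_{\mathrm{loc}}$ \cite[Sect.~2.10]{krylov}, and gives
\[
	T_R(t)f(x)=\bE_x[f(X_t);\,t<\tau_R],\qquad T(t)f(x)=\bE_x[f(X_t);\,t<\zeta].
\]

The following facts are standard.

\begin{lem}\label{l.basic}
\begin{enumerate}[\upshape (i)]
\item If $T$ is not conservative, then $\bP_x(\zeta<\infty)>0$ for all $x$, and $T$ has no invariant probability measure.
\item If $T$ is conservative and $\liminf_{t\to\infty}T(t)\one_K(x)>0$ for some point $x$ and some compact set $K$, then $T$ has an invariant probability measure.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $h(x)=\bE_xe^{-\zeta}=1-\int_0^\infty e^{-t}T(t)\one(x)\ud t$ solves $\cA h=h$. If it is not zero, it is strictly positive by the strong maximum principle. Its integral with respect to an invariant probability measure would vanish.

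(ii) Let $\nu$ be a vague limit point, as $t\to\infty$, of $t^{-1}\int_0^tT(s)'\delta_x\ud s$. Then $\nu(K)>0$. For $0\leq f\in C_c(\R^d)$ the function $T(t)f$ is continuous and non-negative, which gives $\int T(t)f\ud\nu\leq\int f\ud\nu$. Hence $T(t)'\nu\leq\nu$. Both measures have the same finite mass, so they agree.
\end{proof}

A function is \emph{semialgebraic} if its graph is described by finitely many polynomial equations and inequalities. We use the following facts from \cite{bcr}. Derivatives, and suprema over semialgebraic families, are semialgebraic. A semialgebraic function of one variable either vanishes eventually or is asymptotic to $cr^\alpha$, with $c\neq0$, as $r\to\infty$. Finally, first-order statements about real polynomial inequalities with rational coefficients are decidable (Tarski's theorem).

\section{A Hardy inequality for semialgebraic potentials}\label{s.hardy}

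In this section and the next we assume the following.

\begin{hyp}\label{h.V}
The function $V\colon\R^d\to\R$ is locally Lipschitz and semialgebraic. We put $\mathrm{d}\mu=e^{-V}\mathrm{d}x$.
\end{hyp}

In particular, $|\nabla V|$ is bounded almost everywhere by a polynomial. In a narrow valley of $V$, the second derivatives can be much larger than $|\nabla V|^2$, so that integrating by parts along $\nabla V$ gives nothing. We use instead the coordinate fields of charts in which all relevant quantities are monomials.

Let $\Omega=\{x:|x|>1,\ V(x)<-1\}$, which we assume to be non-empty. Put $Q=(-1,1)^d$ and $Q^*=\{y\in Q: y_1\cdots y_d\neq0\}$, and write $|y|^p=\prod_i|y_i|^{p_i}$ for $p\in\Z^d$.

\begin{lem}\label{l.charts}
There is a finite family of maps $\pi\colon Q^*\to\overline\Omega$ with the following properties.
\begin{enumerate}[\upshape (i)]
\item For each $\pi$ there are $p,q\in\N_0^d$ and $j\in\Z^d$ such that
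\[
	\pi(y)=|y|^{-q}g(y),\qquad V(\pi(y))=-|y|^{-p}v(y),\qquad |\det\pi'(y)|=|y|^jw(y).
\]
Here $g,v,w$ are analytic near $\overline Q$ and satisfy $g\neq0$, $v>0$, $w>0$ and $|y_i\partial_iv|\leq v/2$ on $\overline Q$ for all $i$.
\item The number of preimages of a point under $\pi$ is bounded.
\item The sets $\pi(\frac12Q^*)$ cover $\Omega$ up to a null set.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of the image of $\Omega$ under $x\mapsto(1/|x|,\,x/|x|,\,-1/V(x))$ is a compact semialgebraic set of dimension $d$. By the uniformization theorem \cite[Thm.~0.1]{bm}, it is the image of a compact analytic $d$-manifold $M$ under an analytic map $(\rho,\theta,\upsilon)$. Where $\rho>0$, the point $\theta/\rho$ lies in $\overline\Omega$ and $\upsilon=-1/V(\theta/\rho)$. In local coordinates, the Jacobian of $\theta/\rho$ is $\rho^{-d-1}J$, where $J$ is, up to sign, the Jacobian of the analytic map $(\rho,\theta)\colon M\to\R\times S^{d-1}$. We discard the components of $M$ on which $F=\rho\upsilon J$ vanishes identically. By Sard's theorem they account only for a null subset of $\Omega$.

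Now apply Hironaka's theorem in the form of \cite[Thm.~2.3]{watanabe}. Each point of $M$ has a neighbourhood which is the target of a proper analytic map $\sigma$ from a $d$-manifold, with two properties: $\sigma$ is an isomorphism over $\{F\neq0\}$, and locally, in suitable coordinates, both $F\circ\sigma$ and the Jacobian of $\sigma$ are monomials times non-vanishing analytic functions. The factors $\rho\circ\sigma$, $\upsilon\circ\sigma$ and $J\circ\sigma$ then have this form as well.

In such coordinates put $\pi=(\theta/\rho)\circ\sigma$. This gives (i), where the bound on $y_i\partial_iv$ is achieved by taking a small coordinate cube and rescaling it to $Q$. By compactness and properness, finitely many cubes suffice for (iii); the images of $\{F=0\}$ and of the coordinate hyperplanes are null sets. Finally, $\pi$ is a local diffeomorphism on $Q^*$, so its fibres are discrete. They are also the fibres of the bounded subanalytic map $(\rho,\theta)\circ\sigma$, so (ii) follows from \cite[Thm.~3.14]{bm}.
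\end{proof}

We fix such a family. In a given chart, an index $i$ is called \emph{active} if $(p_i,q_i)\neq(0,0)$. A number $\gamma>2$ is called \emph{regular} if $p_i\neq\gamma q_i$ for all charts and all active indices. All but finitely many $\gamma>2$ are regular. Given $\gamma$ and $E>0$, put
\begin{equation}\label{eq.UE}
\begin{gathered}
	R=(2E)^{1/\gamma},\qquad U_E=\{x: E/2<-V(x)<2E,\ |x|<R\},\\
	S_E=\{x\in U_E:|x|>R/2\}.
\end{gathered}
\end{equation}

\begin{prop}\label{p.hardy}
Let $\gamma$ be regular. There are $c,\eps>0$ such that, for all large $E$ and all $f\in H^1_0(U_E)$,
\begin{equation}\label{eq.hardy}
	\int|\nabla f|^2\ud\mu\geq c\,\frac{E^2}{R^2}\int\big(1+E^{\eps}\one_{S_E}\big)f^2\ud\mu .
\end{equation}
If $V\in C^1$, then also $|\nabla V|\geq cE/R$ on $U_E$ and $|\nabla V|\geq cE^{1+\eps}/R$ on $S_E$.
\end{prop}

\begin{proof}
Constants in this proof do not depend on $E$ or $f$. We may assume that $f\in C_c^\infty(U_E)$, and that $E$ is so large that $U_E\subseteq\Omega$. For a chart $\pi$ put
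\[
	F=f\circ\pi,\qquad Y=\pi^{-1}(U_E),\qquad \mathrm{d}\mu_\pi=e^{-V\circ\pi}|\det\pi'|\ud y .
\]
On $Y$ we have $|y|^{-p}\asymp E$ and $|y|^{-q}\leq CR$. So for fixed $E$ the active coordinates are bounded away from zero on $Y$.

\emph{Step 1: integration by parts.} Let $Z=\sum c_iy_i\partial_i$, where the sum runs over active indices and the $c_i$ are bounded constants. Let $\chi\in C_c^\infty(Q)$ satisfy $0\leq\chi\leq1$ and $|Z\chi|\leq C$. Suppose that, for some number $\Theta$,
\begin{equation}\label{eq.Z}
	Z\log|V\circ\pi|\geq\tfrac12\quad\text{and}\quad|Z\pi|\leq\Theta\qquad\text{on }Y\cap\supp\chi.
\end{equation}
On this set, the divergence of $Z$ with respect to $\mu_\pi$ is
\[
	-Z(V\circ\pi)+\sum c_i(j_i+1)+Z\log w\geq E/4-C\geq E/8 .
\]
Integrating by parts in the active variables, we get
\[
	\frac E8\int(\chi F)^2\ud\mu_\pi\leq-2\int\chi F\,Z(\chi F)\ud\mu_\pi .
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{l.charts}(ii), this implies
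\begin{equation}\label{eq.chart}
	E^2\int(\chi F)^2\ud\mu_\pi\leq C\Theta^2\int|\nabla f|^2\ud\mu+C\int f^2\ud\mu .
\end{equation}

\emph{Step 2: the estimate on $U_E$.} If $p=0$, then $Y$ is empty for large $E$. Otherwise choose $i$ with $p_i\geq1$. Take $Z=-y_i\partial_i$ and a fixed cut-off $\chi=\chi_0$ which equals $1$ on $\frac12Q$. By Lemma~\ref{l.charts}(i), condition \eqref{eq.Z} holds with $\Theta=CR$. We sum \eqref{eq.chart} over the charts and absorb the last term, to obtain
\begin{equation}\label{eq.step2}
	\int f^2\ud\mu\leq C\frac{R^2}{E^2}\int|\nabla f|^2\ud\mu.
\end{equation}

\emph{Step 3: the estimate on $S_E$.} Let $\pi(y)\in S_E$, and put $s_i=-\log|y_i|\geq0$ and $r_i=p_i-\gamma q_i$. Both $p\cdot s$ and $\gamma q\cdot s$ equal $\log E+O(1)$. Hence $\sum r_is_i=O(1)$. As $\gamma$ is regular, we also have $\sum|r_i|s_i\geq c\log E-C$. So there is $\eps\in(0,1]$ such that, for large $E$, each such $y$ has indices $i,l$ with
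\[
	r_i>0>r_l\qquad\text{and}\qquad|y_i|,|y_l|\leq\tfrac12E^{-\eps}.
\]
For each pair with $r_i>0>r_l$ take
\[
	Z=q_iy_l\partial_l-q_ly_i\partial_i,\qquad\chi(y)=\chi_0(y)\,\eta(E^\eps y_i)\,\eta(E^\eps y_l),
\]
where $\eta\in C_c^\infty(-1,1)$ takes values in $[0,1]$ and equals $1$ on $[-\frac12,\frac12]$. Then $Z|y|^{-q}=0$, and
\[
	Z\log|y|^{-p}=q_lp_i-q_ip_l=q_lr_i-q_ir_l
\]
is a positive integer, because $q_l>0$. On $\supp\chi$ both $Zg$ and $Zv$ are $O(E^{-\eps})$. Thus \eqref{eq.Z} holds with $\Theta=CRE^{-\eps}$. Summing \eqref{eq.chart} over charts and pairs, and using \eqref{eq.step2}, we find
\[
	E^2\int_{S_E}f^2\ud\mu\leq CR^2(E^{-2\eps}+E^{-2})\int|\nabla f|^2\ud\mu.
\]
This proves \eqref{eq.hardy}.

If $V\in C^1$, then \eqref{eq.Z} gives $|\nabla V|\circ\pi\geq E/(4\Theta)$ on $Y\cap\supp\chi$. So the pointwise bounds hold almost everywhere in the open sets $U_E$ and $S_E$, and hence everywhere.
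\end{proof}

\section{The explosion test for gradient drifts}\label{s.test}

We consider the following class of operators.

\begin{hyp}\label{h.A}
Let $V$ satisfy Hypothesis~\ref{h.V}, and let
\[
	\cA u=e^V\dv(e^{-V}a\nabla u)+\beta\cdot\nabla u .
\]
Here $a\colon\R^d\to\R^{d\times d}$ is locally Lipschitz and not necessarily symmetric, and $\beta\colon\R^d\to\R^d$ is measurable. There is $K\geq1$ such that, for all $x,\eta\in\R^d$,
\[
	a(x)\eta\cdot\eta\geq K^{-1}|\eta|^2,\qquad|a(x)|\leq K,\qquad|\beta(x)|\leq K(1+|x|).
\]
\end{hyp}

Such an operator is of the form \eqref{eq.op}. The following estimate of Agmon type serves for both directions of the test.

\begin{lem}\label{l.agmon}
There are constants $C_0,C,N\geq1$, depending only on $d$, $K$ and $V$, with the following property. Let $R\geq1$, let $U\subseteq B(0,R)$ be open, let $\lambda\in\R$, and let $\phi\geq0$ and $\psi$ be Lipschitz on $\overline{B(0,R)}$. Assume that
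\begin{equation}\label{eq.coerc}
	\int\big(C_0(R^2+|\nabla\psi|^2)-\lambda\big)f^2\ud\mu\leq\frac1{4K}\int|\nabla f|^2\ud\mu\qquad(f\in H_0^1(U)).
\end{equation}
If $x\in U$ and $L\geq\max\{R,|\lambda|,\|\nabla\psi\|_\infty,1/\dist(x,\partial U)\}$, then
\[
	\big(\bE_x[e^{-\lambda\tau_U}\phi(X_{\tau_U})]\big)^2\leq CL^Ne^{V(x)-2\psi(x)}I,\qquad I=\int_U(\phi^2+|\nabla\phi|^2)e^{2\psi}\ud\mu .
\]
\end{lem}

\begin{proof}
Write $\|\cdot\|$ for the norm of $L^2(\mu)$, and put
\[
	\cE(f,g)=\int\big(a\nabla f\cdot\nabla g-(\beta\cdot\nabla f)g+\lambda fg\big)\ud\mu .
\]
By Young's inequality we can choose $C_0$ such that, on $B(0,R)$,
\[
	a(\eta-s\omega)\cdot(\eta+s\omega)-s\beta\cdot(\eta-s\omega)\geq\frac{|\eta|^2}{2K}+s^2-C_0(R^2+|\omega|^2)s^2
\]
for all $\eta,\omega\in\R^d$ and $s\in\R$. Then \eqref{eq.coerc} gives
\begin{equation}\label{eq.form}
	\cE(fe^{-\psi},fe^\psi)\geq\frac1{4K}\|\nabla f\|^2+\|f\|^2\qquad(f\in H_0^1(U)),
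\end{equation}
and the same lower bound holds for $\cE(f,f)$.

Let $U'\Subset U$ be a smooth open set containing $B(x,1/(2L))$. By the Lax--Milgram lemma there is a weak solution $h\in\phi+H_0^1(U')$ of $\cA h=\lambda h$. Testing with $h^-$ shows that $h\geq0$. Moreover, $h$ is continuous on $\overline{U'}$ and lies in $W^{2,d}_{\mathrm{loc}}(U')$ \cite[Chs.~8 and 9]{gt}. Hence $e^{-\lambda t}h(X_t)$ is a non-negative local martingale up to $\tau_{U'}$, and Fatou's lemma gives
\[
	\bE_x[e^{-\lambda\tau_{U'}}\phi(X_{\tau_{U'}})]\leq h(x).
\]

For $f=(h-\phi)e^\psi$, the left-hand side of \eqref{eq.form} equals $-\cE(\phi,fe^\psi)$. This is at most $CLI^{1/2}(\|f\|+\|\nabla f\|)$. Therefore
\[
	\int_{U'}h^2e^{2\psi}\ud\mu\leq CL^2I.
\]
Choose $N_1\geq1$, depending only on $V$, such that $|\nabla V|\leq CL^{N_1}$ on $B(0,R)$. Put $\varrho=\frac12L^{-N_1}$. On $B(x,\varrho)$ the oscillations of $V$ and $\psi$ are bounded by a constant, and
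\[
	\dv(a\nabla h)+(\beta-a^\top\nabla V)\cdot\nabla h-\lambda h=0 .
\]
After rescaling to the unit ball, this equation has uniformly bounded coefficients. The local maximum principle \cite[Thm.~8.17]{gt} yields
\[
	h(x)^2\leq C\varrho^{-d}\int_{B(x,\varrho)}h^2\ud y\leq CL^Ne^{V(x)-2\psi(x)}I.
\]
Let $U'$ increase to $U$ and use Fatou's lemma again.
\end{proof}

We come to the first main result.

\begin{thm}\label{t.test}
Under Hypothesis~\ref{h.A}, the following are equivalent.
\begin{enumerate}[\upshape (i)]
\item The minimal semigroup $T$ is conservative.
\item There is $C>0$ such that $V(x)\geq-C(1+|x|^2)$ for all $x\in\R^d$.
\item There is $C_1>0$ such that $\mu(B(0,R))\leq e^{C_1R^2}$ for all large $R$.
\end{enumerate}
If these conditions fail, then $\inf_xT(t)\one(x)=0$ for every $t>0$. If $V\in C^2$, they are also equivalent to:
\begin{enumerate}[\upshape (i), start=4]
\item Every solution of $\dot x=-\nabla V(x)$ exists for all $t\geq0$.
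\end{enumerate}
\end{thm}

\begin{proof}
The implication (ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Put $\theta=(C_1+3)/2$. We apply Lemma~\ref{l.agmon} with $U=B(0,R)$ and
\[
	\phi(y)=(|y|-R+1)^+,\qquad\psi(y)=-\theta R|y|,\qquad\lambda=C_0(1+\theta^2)R^2 .
\]
The left-hand side of \eqref{eq.coerc} vanishes, and $I\leq2e^{C_1R^2-2\theta R(R-1)}$. So, for fixed $x$ and large $R$, we have $\bE_xe^{-\lambda\tau_R}\leq e^{-R^2}$. Thus
\[
	\bP_x(\tau_R\leq t)\leq e^{\lambda t-R^2}\to0\qquad\text{if } t<1/(C_0(1+\theta^2)).
\]
This range of $t$ does not depend on $x$, so (i) follows from the semigroup law.

(i) $\Rightarrow$ (ii). Suppose that (ii) fails. The semialgebraic function $r\mapsto\min_{|x|\leq r}V(x)$ is then asymptotic to $-cr^\alpha$, with $c>0$ and $\alpha>2$. Fix a regular $\gamma\in(2,\alpha)$. By the intermediate value theorem, the set
\[
	\Sigma_E=\{x:V(x)=-E,\ |x|\leq E^{1/\gamma}\}
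\]
is non-empty for large $E$. With the notation \eqref{eq.UE}, we claim that for large $E$ and all $x\in\Sigma_E$,
\begin{equation}\label{eq.onestep}
	\bP_x\big(X_{\tau_{U_E}}\notin\Sigma_{2E}\big)\leq e^{-E/5}\qquad\text{and}\qquad\bE_x\tau_{U_E}\leq CE^{2/\gamma-1}.
\end{equation}
Both bounds come from Lemma~\ref{l.agmon} with $U=U_E$. Since $\nabla V$ is polynomially bounded, $\dist(x,\partial U_E)$ is at least a fixed negative power of $E$. So we can take $L$ to be a fixed power of $E$. Note also that $R^2=o(E^2/R^2)$, because $\gamma>2$.

For the first bound, put $\theta=2/(1-2^{-1/\gamma})$, and take $\lambda=0$ and
\[
	\phi(y)=(V(y)+E/2+1)^++(|y|-R+1)^+,\qquad\psi(y)=-\theta\frac ER\big(|y|-E^{1/\gamma}\big)^+.
\]
On $U_E$ we have $|\nabla\psi|\leq\theta(E/R)\one_{S_E}$. So \eqref{eq.coerc} follows from Proposition~\ref{p.hardy} for large $E$. A point of $\partial U_E\setminus\Sigma_{2E}$ satisfies $V=-E/2$ or $|y|=R$, so $\phi\geq1$ there. A point of $U_E$ with $\phi>0$ satisfies either $-V<E/2+1$ or $|y|>R-1$, and in the second case $\psi\leq-E$. In both cases $e^{2\psi-V}\leq e^{E/2+1}$. Hence $I$ is at most $e^{E/2}$ times a power of $E$. Since $V(x)-2\psi(x)=-E$, the first bound follows.

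For the second bound take $\phi=1$, $\psi=0$ and $\lambda=-c'E^2/R^2$. If $c'>0$ is small, \eqref{eq.coerc} again follows from Proposition~\ref{p.hardy}. Now $I\leq CR^de^{2E}$, so $\bE_xe^{|\lambda|\tau_{U_E}}\leq e^E$ for large $E$. By Jensen's inequality, $\bE_x\tau_{U_E}\leq E/|\lambda|$. This proves \eqref{eq.onestep}.

We now iterate. Start at $x\in\Sigma_E$. Let $\sigma_0=0$, and let $\sigma_{k+1}$ be the first exit time from $U_{2^kE}$ after $\sigma_k$. Let $A_k$ be the event that $X_{\sigma_j}\in\Sigma_{2^jE}$ for all $j\leq k$. The strong Markov property and \eqref{eq.onestep} give
\[
	\bP_x(A_k\setminus A_{k+1})\leq e^{-2^kE/5},\qquad\bE_x[\sigma_{k+1}-\sigma_k;\,A_k]\leq C(2^kE)^{2/\gamma-1}.
\]
On $\bigcap_kA_k$ we have $V(X_{\sigma_k})\to-\infty$, so $\zeta\leq\sup_k\sigma_k$. Consequently,
\[
	T(t)\one(x)\leq\sum_{k\geq0}e^{-2^kE/5}+Ct^{-1}E^{2/\gamma-1}.
\]
This tends to $0$ as $E\to\infty$. So (i) fails, and $\inf_xT(t)\one(x)=0$.

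(ii) $\Rightarrow$ (iv). Along the gradient flow,
\[
	|x(t)-x(0)|^2\leq t\big(V(x(0))-V(x(t))\big)\leq t\big(V(x(0))+C+C|x(t)|^2\big).
\]
So every solution stays bounded on $[0,1/(4C)]$, and this step can be repeated.

(iv) $\Rightarrow$ (ii). Suppose that (ii) fails, and start the flow in $\Sigma_E$ with $E$ large. The function $-V$ increases along the flow. At a point where $|x|^\gamma=-V(x)\geq E$, Proposition~\ref{p.hardy} gives $|\nabla V|>\gamma|x|^{\gamma-1}$, and so $-V-|x|^\gamma$ increases strictly there. Hence the solution remains in $\{|x|^\gamma\leq-V\}$. By the same proposition,
\[
	\frac{\mathrm{d}}{\mathrm{d}t}(-V)=|\nabla V|^2\geq c(-V)^{2-2/\gamma}.
\]
Since $2-2/\gamma>1$, the solution blows up in finite time.
\end{proof}

Condition (ii) is a first-order statement, and it is unchanged when $V$ is multiplied by a positive constant. Together with Tarski's theorem this gives the following.

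\begin{cor}\label{c.decidable}
Let $V$ be a polynomial and $\sigma>0$. The equation $\mathrm{d}X=-\nabla V(X)\ud t+\sigma\ud B$ explodes with positive probability if and only if some solution of $\dot x=-\nabla V(x)$ blows up in finite positive time. For $V\in\Q[x]$ there is an algorithm that decides whether this happens.
\end{cor}

\begin{example}
On $\R^2$ let $V=x_1^6(x_2-x_1^2)^2-x_1^k$ with $k\in\N$. For $k\leq4$, condition (ii) holds, as one sees by distinguishing whether or not $|x_2-x_1^2|\leq x_1^2/2$. For $k\geq5$ it fails along the parabola $x_2=x_1^2$. So the semigroup is conservative exactly for $k\leq4$. For $k=5$ the unbounded part of $\{V<0\}$ on which (ii) fails is a valley of shrinking width.
\end{example}

\section{Undecidability for general polynomial drifts}\label{s.undec}

We use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{mat} in the following form. For every recursively enumerable set $S\subseteq\N\times\Z$ there is a polynomial $P\in\Z[\ell,n_1,\dots,n_k]$ such that the sections of $S$ are
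\[
	S_\ell=\{n_1\in\Z:P(\ell,n_1,\dots,n_k)=0\text{ for some }n_2,\dots,n_k\in\Z\}.
\]
We fix $P$ and construct a drift on $\R^{5k+4}$, whose points we write as
\[
	x=(m,z,u,v_1,\dots,v_k,w_1,\dots,w_k)\in\R\times\R\times\C\times(\R^3)^k\times\C^k .
\]

The idea is as follows. The variable $m$ is a slowly changing input, and $z$ tries to escape to infinity. While $|z|$ grows, the vectors $v_j$ rotate, and a point $\xi$ computed from them scans $\R^k$. The variable $u$ is a fast clock. It drives a weakly damped oscillator $w_j$ of frequency $\xi_j$, which resonates when $\xi_j$ is close to an integer. This allows the drift to recognize the integer zeros of $P(\ell,\cdot)$ with $n_1$ close to $m$. Each such zero creates a barrier which stops the scan, and with it the escape.

\smallskip
We begin with the oscillator. Put $f(u)=(1+|u-1|^2)^{-1}$, and for $\xi\in\R$, $0<\delta\leq1$ and $u\in\C$ define
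\[
	W(\xi,\delta,u)=\int_0^\infty e^{(i\xi-\delta)s}f(e^{-is}u)\ud s .
\]

\begin{lem}\label{l.W}
\begin{enumerate}[\upshape (i)]
\item $W$ and its derivatives of order at most two are bounded by $C\delta^{-3}$, and
\[
	\frac{\mathrm{d}}{\mathrm{d}s}\Big|_{s=0}W(\xi,\delta,e^{is}u)=(i\xi-\delta)W(\xi,\delta,u)+f(u).
\]
\item $|W(\xi,\delta,u)|\leq\pi/\dist(\xi,\Z)$.
\item If $n\in\Z$, then $|W(\xi,\delta,u)|\to\infty$ as $(\xi,\delta)\to(n,0)$, uniformly for $u$ in compact subsets of $\C\setminus\{0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds in (i) follow by differentiation under the integral. The identity follows from
\[
	W(\xi,\delta,e^{is}u)=\int_{-\infty}^se^{(i\xi-\delta)(s-s')}f(e^{is'}u)\ud s'.
\]
By periodicity,
\[
	W(\xi,\delta,u)=\frac1{1-e^{2\pi(i\xi-\delta)}}\int_0^{2\pi}e^{(i\xi-\delta)s}f(e^{-is}u)\ud s .
\]
The denominator has modulus at least $2\dist(\xi,\Z)$, and $0<f\leq1$. This gives (ii). For $r>0$, the function
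\[
	\vartheta\mapsto f(re^{i\vartheta})=(2+r^2-2r\cos\vartheta)^{-1}
\]
is a positive multiple of a Poisson kernel with parameter in $(0,1)$. So none of its Fourier coefficients vanishes. As $(\xi,\delta)\to(n,0)$, the integral therefore stays away from zero while the denominator tends to zero. This gives (iii).
\end{proof}

Next we describe the scan. Choose distinct primes $\omega_1^2,\dots,\omega_k^2$ congruent to $1$ modulo $4$. Each is a sum of two squares, so there are $\alpha_j\in\Z^2\times\{0\}$ with $|\alpha_j|=\omega_j$. With $\mathbf e_3=(0,0,1)$, put
\[
	p_j=v_j\cdot\mathbf e_3,\qquad q_j=v_j\cdot(\mathbf e_3\times\alpha_j),\qquad q_j/\omega_j+ip_j=\varrho_je^{i\phi_j}.
\]
Thus $(\varrho_j,\phi_j)$ are polar coordinates around the axis $\R\alpha_j$, and the vector field $\alpha_j\times v_j$ is $\omega_j\partial_{\phi_j}$. We write $\phi=(\phi_1,\dots,\phi_k)\in\T^k$. From now on,
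\[
	\delta=\frac1{1+z^2},\qquad\xi_j=\frac{z^2p_jq_j}{1+z^2q_j^2},\qquad r_j=w_j-W(\xi_j,\delta,u),\qquad G=|r|^4 .
\]
Note that $|\xi_j|\leq|x|^2$.

Choose a polynomial $K(\ell,\xi)\geq100$ with integer coefficients such that
\[
	|P(\ell,\xi)-P(\ell,\xi')|\leq\tfrac1{10}\qquad\text{whenever}\quad\max_j|\xi_j-\xi_j'|\leq10/K(\ell,\xi).
\]
A large integer multiple of a power of $1+\ell^2+|\xi|^2$ will do. Define
\[
	H=P(\ell,\xi)^2+(\xi_1-m)^2+\sum_{j=1}^k\frac{K(\ell,\xi)^2}{1+|w_j|^2},\qquad\Gamma=D\,(20H-10).
\]
Here $D\geq1$ is a product of powers of the factors $1+z^2q_j^2$ and $1+|w_j|^2$, chosen so that $\Gamma$ is a polynomial in $(\ell,x)$ with integer coefficients. For $n\in\Z$ and $M\geq2$, let
\[
	\cU_{n,M}=\big\{x:|m-n|<\tfrac35,\ \tfrac1M<|u|<M,\ \varrho_j>\tfrac1M\text{ and }|v_j|<M\text{ for all }j\big\}.
\]

\begin{lem}\label{l.Gamma}
Let $\ell\in\N$ and $n\in\Z$.
\begin{enumerate}[\upshape (i)]
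\item Suppose that $G\leq1$, $|m-n|\leq\frac1{10}$ and $\Gamma<2$ at a point $x$. Then $P(\ell,\cdot)$ has a zero $\bn\in\Z^k$ with $n_1=n$ and $\max_j|n_j|\leq|x|^2+1$.
\item If $n\in S_\ell$ and $M\geq2$, there are a non-empty open set $O\subseteq\T^k$ and $z_*>0$ such that $\Gamma\leq0$ on $\cU_{n,M}\cap\{G\leq1,\ |z|\geq z_*,\ \phi\in O\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $H<\frac35$. Hence $|w_j|>K-1$, and so $|W(\xi_j,\delta,u)|\geq K/2$. By Lemma~\ref{l.W}(ii) there is $\bn\in\Z^k$ with $\max_j|n_j-\xi_j|\leq10/K\leq\frac1{10}$. Moreover, $|P(\ell,\xi)|$ and $|\xi_1-m|$ are less than $\frac45$. So the integers $P(\ell,\bn)$ and $n_1-n$ have modulus less than $1$, and both vanish.

(ii) Let $\bn$ be a zero with $n_1=n$, and choose $\phi^*$ with $\tan\phi_j^*=\omega_jn_j$. Let $\phi\to\phi^*$ and $|z|\to\infty$ within $\cU_{n,M}\cap\{G\leq1\}$. Then, uniformly, $\xi\to\bn$ and $\delta\to0$, and hence $|w_j|\to\infty$ by Lemma~\ref{l.W}(iii). So $\limsup H\leq\frac9{25}<\frac12$.
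\end{proof}

We can now define the drift $b$. For a parameter $\kappa\in\{0,1\}$, its components are
\begin{equation}\label{eq.drift}
\begin{aligned}
	b^m&=-\kappa m,& b^z&=z(1+z^2)\Gamma-z^3,& b^{v_j}&=z^2\Gamma\,\alpha_j\times v_j-v_j,\\
	b^u&=i\Lambda u-u,& b^{w_j}&=\Lambda\big((i\xi_j-\delta)w_j+f(u)\big),
\end{aligned}
\end{equation}
where the polynomial $\Lambda$ is chosen as follows.

Write $\cA=\Delta+b\cdot\nabla=\cA_0+\Lambda F$, where the vector field $F$ collects the terms multiplied by $\Lambda$. Neither $\cA_0$ nor $F$ depends on $\Lambda$. Since $F$ acts only on $u$ and $w$, Lemma~\ref{l.W}(i) gives $Fr_j=(i\xi_j-\delta)r_j$. Hence $FG=-4\delta G$. By the same lemma, $r$ and its derivatives of order at most two are polynomially bounded. So $|\cA_0G|\leq N|r|^2$ for some polynomial $N$ in $(\ell,x)$. We take
\[
	\Lambda=C(1+\ell^2+|x|^2)^{N'}(1+z^2)(1+|u-1|^2)\prod_{j=1}^k(1+z^2q_j^2),
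\]
with integers $C$ and $N'$ so large that
\begin{equation}\label{eq.Lambda}
	\Lambda\delta\geq N^2+z^2|\Gamma|+G .
\end{equation}
Then $b$ is a polynomial in $(\ell,x)$ with integer coefficients. Since $N|r|^2\leq1+N^2G/4$, we have
\begin{equation}\label{eq.AG}
	\cA G\leq1-3\Lambda\delta G\qquad\text{on }\R^{5k+4}.
\end{equation}

For the next three lemmas we fix $\ell$. The first one shows that the diffusion escapes if there is no zero.

\begin{lem}\label{l.escape}
Let $n\in\Z$, and let $z_1>z_0>0$ with $z_0^2\geq204+20\kappa(|n|+1)$. Let $x$ be the point with $m=n$, $z=z_1$, $u=0$, $v_j=0$ and $w_j=(1+z_1^2)/2$. If $P(\ell,\cdot)$ has no zero $\bn\in\Z^k$ with $n_1=n$ and $\max_j|n_j|\leq R^2+1$, then
\[
	T_R(t)\one(x)\leq\frac{z_0}{z_1t}\qquad(0<t\leq1).
\]
In particular, the same bound holds for $T(t)\one(x)$ if $n\notin S_\ell$.
\end{lem}

\begin{proof}
We may assume that $|x|<R$. Put
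\[
	\cV=\{z>z_0,\ G<1,\ |m-n|<\tfrac1{10}\},\qquad\Psi=\frac{z_0}z+G+100(m-n)^2 .
\]
Then $\Psi\geq1$ on $\partial\cV$. As $W(0,\delta,0)=1/(2\delta)$, we have $G(x)=0$ and $\Psi(x)=z_0/z_1$. On $\cV\cap B(0,R)$, Lemma~\ref{l.Gamma}(i) gives $\Gamma\geq2$, and hence $b^z\geq z^3$. Together with \eqref{eq.AG}, this yields
\[
	\cA\Psi\leq(-z_0^2+2)+1+\big(200+20\kappa(|n|+1)\big)\leq-1
\]
on that set. By Dynkin's formula,
\[
	\bE_x[\tau_\cV\wedge\tau_R]+\bP_x(\tau_\cV<\tau_R)\leq\Psi(x).
\]
The claim follows, since $\bP_x(\tau_R>t)\leq\bP_x(\tau_\cV\wedge\tau_R>t)+\bP_x(\tau_\cV<\tau_R)$.
\end{proof}

The second lemma turns a zero into a Lyapunov function.

\begin{lem}\label{l.barrier}
Let $n\in S_\ell$, $M\geq2$ and $\cU=\cU_{n,M}$. There are a constant $C$ and a continuous function $\Psi\geq0$ on $\overline\cU$ with compact sublevel sets such that, for all $x\in\cU$,
\begin{enumerate}[\upshape (i)]
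\item $\bP_x(\zeta<\infty\text{ and }X_s\in\cU\text{ for all }s<\zeta)=0$;
\item $\bE_x[\Psi(X_1);\ X_s\in\cU\text{ for all }s\leq1]\leq C$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $O$ and $z_*$ from Lemma~\ref{l.Gamma}(ii). Let $\psi\geq0$ be a smooth function on $\T^k$ with mean $1$ and support in $O$.

For $0\neq\bn\in\Z^k$, the number $\bn\cdot\omega$ is a non-zero algebraic integer, because square roots of distinct primes are linearly independent over $\Q$. It has at most $2^k$ conjugates, each of size $O(|\bn|)$. Hence $|\bn\cdot\omega|\geq c|\bn|^{-2^k}$. By Fourier series, there is therefore a smooth function $\chi\geq0$ on $\T^k$ with
\[
	1+\omega\cdot\nabla\chi=\psi .
\]
Put $\theta=\|\psi\|_\infty\geq1$ and
\[
	\Psi=\tfrac12\log(1+z^2)+\chi(\phi)+\theta G .
\]
A bound on $\Psi$ bounds $z$ and $r$, and hence $w$. So the sublevel sets of $\Psi$ in $\overline\cU$ are compact.

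On $\cU$ we have
\[
	\cA\big(\tfrac12\log(1+z^2)\big)\leq z^2\Gamma-z^2+2,\qquad\cA\big(\chi(\phi)\big)\leq z^2\Gamma\,\omega\cdot\nabla\chi+C,
\]
where the second bound uses $\varrho_j>1/M$. With \eqref{eq.AG} we obtain
\[
	\cA\Psi\leq z^2\Gamma\psi(\phi)-z^2-3\theta\Lambda\delta G+C .
\]
Consider the first term on the right. If $G\geq1$, it is at most $\theta\Lambda\delta G$ by \eqref{eq.Lambda}. If $G\leq1$ and $|z|\geq z_*$, it is non-positive by the choice of $O$. The remaining part of $\cU$ is bounded, so the term is bounded there. Using $\Lambda\delta\geq G$, we conclude that
\[
	\cA\Psi\leq C-z^2-2G^2\leq C'-c\Psi^2\qquad\text{on }\cU .
\]

By Dynkin's formula,
\[
	\bP_x(\tau_R\leq t\wedge\tau_\cU)\cdot\inf_{\overline\cU\cap\partial B(0,R)}\Psi\leq\Psi(x)+C't .
\]
Letting $R\to\infty$ gives (i). For $0\leq t\leq1$ we have
\[
	(\partial_t+\cA)(t^2\Psi)\leq2t\Psi+C'-ct^2\Psi^2\leq C'+1/c .
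\]
Now Dynkin's formula up to time $1\wedge\tau_\cU\wedge\tau_R$ and Fatou's lemma give (ii).
\end{proof}

It remains to show that an exploding path is eventually confined to one of the sets $\cU_{n,M}$. Realize $X$ as the solution of $\mathrm{d}X=b(X)\ud t+\sqrt2\ud B$. For $t<\zeta$ we undo the rotations in \eqref{eq.drift}. That is, we put
\[
	\tilde u_t=\exp\Big(-i\int_0^t\Lambda\ud s\Big)u_t,
\]
and we let $\tilde v_{j,t}$ be $v_{j,t}$ rotated about $\alpha_j$ by the angle $-\omega_j\int_0^tz^2\Gamma\ud s$. Apply the same rotations to the increments of $B$ before $\zeta$, and leave the later increments unchanged. By L\'evy's theorem the result is again a Brownian motion.

So $(m,\tilde u,\tilde v)$ agrees on $[0,\zeta)$ with a process $Y$ that is defined for all times and has independent coordinates. These are Ornstein--Uhlenbeck processes, except that $m$ is a Brownian motion if $\kappa=0$. The rotations preserve $|u|$, $|v_j|$ and $\varrho_j$. Hence, for $t<\zeta$, whether $X_t\in\cU_{n,M}$ depends only on $Y_t$.

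\begin{lem}\label{l.noescape}
For every starting point, almost surely on $\{\zeta<\infty\}$, the limit $m_\zeta=\lim_{t\uparrow\zeta}m_t$ exists and satisfies $\dist(m_\zeta,S_\ell)\geq\frac35$.
\end{lem}

\begin{proof}
On $\{\zeta<\infty\}$, the quantities $m$, $|u|$, $|v_j|$ and $\varrho_j$ converge as $t\uparrow\zeta$, because $Y$ is continuous. A planar Ornstein--Uhlenbeck process does not visit the origin at any positive time. So the limits of $|u|$ and $\varrho_j$ are positive. If $|m_\zeta-n|<\frac35$ for some $n\in S_\ell$, there are thus a rational $s<\zeta$ and an integer $M$ such that $X$ stays in $\cU_{n,M}$ on $[s,\zeta)$. By Lemma~\ref{l.barrier}(i) and the Markov property, this has probability zero for each of the countably many triples $(n,s,M)$.
\end{proof}

We are ready for the second main result.

\begin{thm}\label{t.undec}
There is $d_0\in\N$ with the following property. For every $d\geq d_0$ there is a polynomial map $b\colon\R\times\R^d\to\R^d$ with integer coefficients such that, for each $\ell\in\N$, the minimal semigroup $T$ of $\Delta+b(\ell,\cdot)\cdot\nabla$ behaves as follows.
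\begin{enumerate}[\upshape (i)]
\item If the $\ell$-th Turing machine halts on every input, then $T$ is conservative and has an invariant probability measure.
\item Otherwise $T$ is not conservative and has no invariant probability measure.
\end{enumerate}
\end{thm}

\begin{proof}
Choose $P$ such that $S_\ell$ is the set of those $n\in\Z$ for which the $\ell$-th machine halts on input $|n|$. Use the drift \eqref{eq.drift} with $\kappa=1$, and put $d_0=5k+4$. For $d>d_0$, add independent Ornstein--Uhlenbeck coordinates.

If $S_\ell\neq\Z$, then $T$ is not conservative by Lemma~\ref{l.escape}. Now (ii) follows from Lemma~\ref{l.basic}(i).

Let $S_\ell=\Z$. Every real number has distance at most $\frac12$ from $S_\ell$, so $T$ is conservative by Lemma~\ref{l.noescape}. Put $\cU=\cU_{0,2}$ and fix a starting point $x$. The law of the Ornstein--Uhlenbeck process $Y$ at time $t$ converges in total variation to its Gaussian equilibrium. Hence
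\[
	\bP_x\big(X_s\in\cU\text{ for all }s\in[t,t+1]\big)\to c_0>0\qquad(t\to\infty).
\]
Take $\Psi$ and $C$ from Lemma~\ref{l.barrier}. The set $\mathscr K=\{x\in\overline\cU:\Psi(x)\leq2C/c_0\}$ is compact. By Lemma~\ref{l.barrier}(ii), the Markov property at time $t$ and Markov's inequality,
\[
	\liminf_{t\to\infty}\bP_x(X_{t+1}\in\mathscr K)\geq c_0/2 .
\]
So $T$ has an invariant probability measure by Lemma~\ref{l.basic}(ii).
\end{proof}

Recall that a set is $\Pi_2^0$ if it can be defined by a statement of the form ``for all $j$ there is $j'$ such that a decidable condition holds''. The machines that halt on every input form a complete set in this class. A complete set is not recursively enumerable, and neither is its complement; see \cite[Ch.~IV]{soare}.

\begin{cor}\label{c.complete}
Let $d\geq d_0$. The set of drifts $b\in\Q[x]^d$ for which the minimal semigroup of $\Delta+b\cdot\nabla$ is conservative is $\Pi_2^0$-complete. The set of those for which it has an invariant probability measure is $\Pi_2^0$-hard. Both statements remain true for drifts of a suitable bounded degree.
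\end{cor}

\begin{proof}
Hardness follows from Theorem~\ref{t.undec}. For membership, we claim that $T$ is conservative if and only if for every $j\in\N$ there are $R\in\N$ and $g\in\Q[x]$ with
\[
	\cA g\leq g\text{ on }B(0,R),\qquad g\geq1\text{ on }\partial B(0,R),\qquad g(0)<1/j .
\]
For given $j$, $R$ and $g$, these conditions are decidable by Tarski's theorem.

Put $h_R(x)=\bE_xe^{-\tau_R}$. This function is smooth on the closed ball and solves $\cA h_R=h_R$. By Lemma~\ref{l.basic}(i), $T$ is conservative if and only if $h_R(0)\to0$. Any $g$ as above dominates $h_R$ by the maximum principle. Conversely, if $h_R(0)<1/j$, we can take for $g$ a good $C^2$-approximation of $h_R+\eps$, with $\eps>0$ small.
\end{proof}

\begin{rem}
Consider any sufficient criterion for conservativeness whose instances can be listed by an algorithm. An example is the existence of a polynomial or semialgebraic $C^2$ Lyapunov function. By Theorem~\ref{t.undec}, the criterion fails for some polynomial drift that even has an invariant probability measure. In the same way, every such criterion for explosion misses an explosive drift.

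We have not tried to minimize $d_0$. In dimension one every drift is a gradient, so Corollary~\ref{c.decidable} applies. We do not know whether the problem is decidable for non-gradient drifts in the plane.
\end{rem}

\section{Counterexamples}\label{s.counter}

Theorem~\ref{t.undec} shows that the gradient structure is essential for a decidable test. The other main assumptions of Theorem~\ref{t.test} are needed as well. First, ``semialgebraic'' cannot be replaced by ``real analytic''.

\begin{example}
Let $d=1$, $a=1$, $\beta=0$ and $V(x)=x^4\sin x$. Conditions (ii) and (iii) of Theorem~\ref{t.test} fail. But $e^V$ is integrable at neither end of the line, so the diffusion is recurrent and $T$ is conservative.
\end{example}

Second, the growth conditions on $\beta$ and $a$ cannot be dropped. In both of the following cases $V=0$, so condition (ii) holds.

\begin{example}
Let $a=I$ and $\beta(x)=|x|^\eps x$ with a rational $\eps>0$. Then $T$ is not conservative, by Theorem~\ref{t.test} applied to the potential $-|x|^{2+\eps}/(2+\eps)$.

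Now let $\beta=0$ and $a(x)=(1+|x|^2)^2I$. The function $g(x)=(1+|x|^2)^{-1/2}$ satisfies $0<g\leq1$ and $\cA g\leq-d$. Hence $\bE_x\zeta\leq1/d$ for all $x$.
\end{example}

\section{Application: The rate of monotone convergence}\label{s.rate}

We return to the approximation $T_R\uparrow T$. By \cite[Cor.~4.7]{bdgk}, the convergence $T_R(t)\one\to T(t)\one$ is locally uniform. For polynomial drifts one might hope to bound the radius $R$ needed for a given accuracy at a given point. This is impossible in general.

\begin{thm}\label{t.rate}
Let $S\subseteq\N$ be recursively enumerable but not decidable, and let $t=1/100$. There are $d\in\N$, a drift $b\in\Z[x]^d$ and a point $x_0\in\Z^d$ such that the minimal semigroup of $\Delta+b\cdot\nabla$ has the following properties at the points $x_n=x_0+(n,0,\dots,0)$, $n\in\N$.
\begin{enumerate}[\upshape (i)]
\item $T(t)\one(x_n)\geq\frac9{10}$ if $n\in S$, and $T(t)\one(x_n)\leq\frac1{10}$ if $n\notin S$. In particular, no algorithm computes $T(t)\one$ at integer points to accuracy $\frac13$.
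\item For every computable function $R\colon\N\to\N$ there are infinitely many $n$ with
\[
	T(t)\one(x_n)-T_{R(n)}(t)\one(x_n)\geq\tfrac45 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Choose $P$, independent of $\ell$, with $S_\ell=S$. Use the drift \eqref{eq.drift} with $\ell=1$ and $\kappa=0$. Let $x_n$ be the point from Lemma~\ref{l.escape} with $z_0=15$ and $z_1=15001$. Its coordinates are integers, and only the first one depends on $n$. Moreover, $z_0/(z_1t)<\frac1{10}$.

(i) For $n\notin S$ the bound follows from Lemma~\ref{l.escape}. For $n\in S$, recall that $m$ is a Brownian motion with variance $2s$ at time $s$. By Lemma~\ref{l.noescape} and Kolmogorov's maximal inequality,
\[
	\bP_{x_n}(\zeta\leq t)\leq\bP_{x_n}\Big(\sup_{s\leq t}|m_s-n|\geq\tfrac35\Big)\leq\frac{2t}{(3/5)^2}<\frac1{10}.
\]

(ii) Suppose that the inequality fails for all large $n$. By (i), $T_{R(n)}(t)\one(x_n)>\frac1{10}$ for all large $n\in S$. For these $n$, Lemma~\ref{l.escape} shows that $P$ has a zero $\bn\in\Z^k$ with $n_1=n$ and $\max_j|n_j|\leq R(n)^2+1$. Membership in $S$ could then be decided by a finite search, which is a contradiction.
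\end{proof}

\end{document}
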